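\documentclass{siamltex}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Int}{\mathrm{int}}

\title{Convergence without strong monotonicity in systems with an increasing first integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Banaji and Angeli proved that bounded orbits converge in a system which is strongly monotone with respect to a proper cone $K$ and has a $K$-increasing first integral. We determine the cones for which monotonicity alone is enough. For locally Lipschitz vector fields on closed convex sets $Y$ with $0\in Y\subset K$, and integrals with locally Lipschitz gradient, they are exactly the cones with no three-dimensional circular section. If $K$ is polyhedral, or the system is strongly monotone, a $C^1$ integral suffices. We also settle the question of whether an equilibrium of a strongly monotone system attracts its whole level set: it attracts every solution on that set which exists for all positive time, but other solutions on the set may blow up. An application to nonexpansive differential equations is given.
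\end{abstract}

\section{Introduction}

Preservation of a partial order restricts the behaviour of a dynamical system, but does not force all bounded orbits to converge; see \cite{HS} for a survey. Much more can be said if an increasing function is also conserved. Mierczy\'nski \cite{M87} proved convergence for strictly cooperative systems with such an integral. Jiang \cite{Jiang} showed that cooperativity is enough, and there are abstract versions for spaces with lattice operations \cite{OHM}.

The orders which occur in chemical dynamics need not be lattice orders. This led Banaji and Angeli \cite{BA} to treat an arbitrary proper cone and a nonlinear integral, assuming strong monotonicity. Their work leaves two questions. The first, raised in its final section, is what remains true without strong monotonicity. The second concerns unbounded orbits. Theorem~2.4 of \cite{BA} states that an equilibrium attracts its whole level set, but the proof covers only bounded orbits. Whether the full statement holds was subsequently posed as an open question (see \cite{BAadd} and \cite[Section~2]{BM}). The closest result is \cite[Theorem~10]{M95}, which concerns cooperative irreducible systems and assumes that all solutions on the level set exist for all positive time.

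For a linear integral, the first question is closely tied to the dynamics of maps which are nonexpansive in a norm \cite{CT,DAJS}. Bounded orbits of nonexpansive semiflows are known to converge for polyhedral norms (see \cite[Chapter~4]{LN}), for non-Euclidean norms in the plane \cite{DuS}, and, by a theorem of Lemmens and van Gaans \cite{LvG}, for strictly convex norms with no $1$-complemented Euclidean plane. The last result builds on work of Lyubich on linear maps, and is the model for the geometrical condition used below. Strict convexity serves there to make the recurrent dynamics affine. No such reduction is available for a general cone or a nonlinear integral.

Here we answer the second question, and answer the first for integrals with locally Lipschitz gradient. The only obstruction to convergence turns out to be the rotation of a circular cone. No lattice property, smoothness or strict convexity of the cone is needed. As a by-product, strict convexity can be removed from the theorem of Lemmens and van Gaans in the case of differential equations.

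\section{The main result}

Let $K\subset\R^n$ be a proper cone, that is, a closed, convex, pointed cone with nonempty interior, and let $K^*$ be its dual. We write $x\le y$, $x<y$ and $x\ll y$ when $y-x$ lies in $K$, $K\backslash\{0\}$ and $\Int(K)$ respectively. Let $Y\neq\{0\}$ be a closed convex set with $0\in Y\subset K$. It need not be a cone, and may have empty interior. Consider
\begin{equation}
\label{eq1}
\dot x=F(x),
\end{equation}
where $F$ is locally Lipschitz and generates a local semiflow $\phi$ on $Y$. The following are assumed throughout.
\begin{enumerate}
\item $\phi$ is {\bf monotone}: if $x\le y$, then $\phi_t(x)\le\phi_t(y)$ whenever both are defined.
\item There is a $C^1$ {\bf increasing first integral} $H:Y\to\R$: for all $x\in Y$, we have $\langle\nabla H(x),F(x)\rangle=0$ and $\nabla H(x)\in\Int(K^*)$.
\end{enumerate}
Integration along segments shows that $x<y$ implies $H(x)<H(y)$. We normalise $H(0)=0$, and write $S(h)$ for the level set $H^{-1}(h)$, $E$ for the set of equilibria, and $Y_b$ for the set of points with bounded forward orbit. An orbit is {\bf global} if it is defined for all $t\ge0$. Otherwise it becomes unbounded in finite time, and is said to blow up.

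\begin{definition}
An {\bf ellipse} is an injective affine image of the closed unit disc in $\R^2$. A convex set {\bf retracts onto an ellipse} if some affine map sends it onto an ellipse contained in it, and fixes that ellipse pointwise.
\end{definition}

\begin{definition}
$K$ has a {\bf circular section} if its intersection with some three-dimensional subspace is linearly isomorphic to $\{x\in\R^3\,|\,x_1\ge(x_2^2+x_3^2)^{1/2}\}$.
\end{definition}

For $x\in Y$, define the compact convex cross-section
\[
\Sigma(x)\equiv\{v\in K\cap\mathrm{span}(Y)\,|\,\langle\nabla H(x),v\rangle=1\}.
\]
We consider three alternative conditions.
\begin{enumerate}
\item[{\bf C1}] $\phi$ is strongly monotone: if $x<y$ and $t>0$, then $\phi_t(x)\ll\phi_t(y)$ whenever both are defined.
\item[{\bf C2}] $K$ is polyhedral.
\item[{\bf C3}] $\nabla H$ is locally Lipschitz, and there is no $e\in E$ for which $\Sigma(e)$ retracts onto an ellipse.
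\end{enumerate}

\begin{theorem}
\label{mainthm}
Suppose that at least one of {\bf C1}, {\bf C2}, {\bf C3} holds.
\begin{enumerate}
\item Every bounded orbit converges to an equilibrium. The set $Y_b$ is open in $Y$ and star-shaped about $0$, and $x\mapsto\lim_{t\to\infty}\phi_t(x)$ is a monotone, locally Lipschitz retraction of $Y_b$ onto $E$.
\item $H(E)$ is an interval containing $0$, of the form $[0,M')$ with $0<M'\le\infty$ if $Y$ is a cone. If $h\notin H(E)$, all orbits on $S(h)$ are unbounded. If $\{e\in E\,|\,H(e)\le h\}$ is bounded, all global orbits on $S(h)$ converge.
\item Under {\bf C1}, no level set contains two equilibria. Whenever no level set contains two equilibria, $E$ is totally ordered, and each equilibrium attracts every global orbit on its level set.
\end{enumerate}
\end{theorem}

{\bf Remark.} The setting of \cite{BA} is {\bf C1} with $Y$ a proper cone. In that setting part~3 replaces ``bounded'' by ``global''. Section~\ref{secex} shows that ``global'' cannot be deleted, even when $Y=K=\R^3_{\ge0}$.

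{\bf A corollary.} The theorem identifies the cones for which strong monotonicity is superfluous.

\begin{corollary}
\label{classify}
For a proper cone $K$, the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ has no circular section.
\item[(ii)] For all $Y$, $F$ and $H$ as above with $\nabla H$ locally Lipschitz, every bounded orbit of (\ref{eq1}) converges.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose $\Sigma(e)$ retracts onto an ellipse $D$, and let $W=\mathrm{span}(D)$. Being affine, the retraction fixes the whole plane of $D$, so $\Sigma(e)\cap W=D$. Then $K\cap W$ is the cone over $D$, which is a circular section. Thus (i) gives {\bf C3} for each system in (ii), and Theorem~\ref{mainthm} applies.

Conversely, let $Y=K\cap W$ be a circular section, with coordinates $x_1,x_2,x_3$ on $W$ as in the definition. The field $F(x)=(0,-x_3,x_2)$ generates a monotone flow on $Y$ which conserves $x_1$ and has nontrivial periodic orbits. The restrictions to $W$ of the functionals in $\Int(K^*)$ form the interior of the dual of $K\cap W$ in $W$ \cite[Theorems~6.3 and 6.6, Corollary~16.3.2]{Rock}. So $x_1$ extends to a linear $H$ with $\nabla H\in\Int(K^*)$, and (ii) fails.
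\end{proof}

In $\R^3$, for example, there is just one exceptional cone up to linear isomorphism.

{\bf Outline of the arguments.} The cone and the integral define a norm at each point of $Y$, and $\phi$ does not increase the associated lengths. This gives a monotone retraction of $Y_b$ onto a set $R$ of recurrent points. On $R$ the motion is monotone in both time directions, and each orbit has constant speed $\sigma$. The task is to prove that $R=E$.

The main case is {\bf C3}. The set $R$ need not be convex or smooth, and may lie in $\partial Y$. In place of its tangent spaces we use the ranges of positive linear projections, built from averaged derivatives. Because time can be reversed on $R$, the linearised motion induces a group of cone automorphisms on each such range. The absence of ellipses bounds the generator of this group by a multiple of $\sigma$. We deduce that $\sigma'\le C\sigma$ along paths in $R$ near $E$. Since $R$ is connected to $0$ by Lipschitz paths, $\sigma$ vanishes identically.

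\section{Preliminaries}

Replace $\R^n$ by $V=\mathrm{span}(Y)$, $K$ by $K\cap V$, and $\nabla H$ by its projection onto $V$. This preserves the standing assumptions and each of {\bf C1}--{\bf C3}. We may therefore assume that $Y$ has nonempty interior. Neighbourhoods of points of $Y$ are taken relative to $Y$.

{\bf Notation.} Euclidean vector and operator norms are denoted by $|\cdot|$. A matrix $A$ is {\bf positive} if $AK\subset K$. Elements of $K^*$ are treated as row vectors. For $g\in\Int(K^*)$ put $\Sigma_g\equiv\{v\in K\,|\,gv=1\}$ and
\[
\|v\|_g\equiv\min\{g(a+b)\,|\,a,b\in K,\ a-b=v\}.
\]
This is the norm whose unit ball is the convex hull of $\Sigma_g\cup(-\Sigma_g)$. For $x\in Y$, and for a Lipschitz path $\gamma$ in $Y$, write
\[
g_x\equiv\nabla H(x)^T,\quad \|\cdot\|_x\equiv\|\cdot\|_{g_x},\quad \sigma(x)\equiv\|F(x)\|_x,\quad \len(\gamma)\equiv\int\|\gamma'(\lambda)\|_{\gamma(\lambda)}\,d\lambda.
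\]
For the orthant, and on vectors tangent to level sets, $\|\cdot\|_x$ is twice the Finsler norm introduced by Mierczy\'nski \cite{M91,M95}. We use the following elementary facts.
\begin{enumerate}
\item[{\bf N1}] A functional $\ell$ has norm at most $1$ with respect to $\|\cdot\|_g$ exactly when $g\pm\ell\in K^*$. If also $\ell v=\|v\|_g$, we say that $\ell$ {\bf norms} $v$ (``at $x$'', when $g=g_x$). Every $v$ has such a functional.
\item[{\bf N2}] For $g,g'$ in a compact subset of $\Int(K^*)$, the norms $\|\cdot\|_g$ are uniformly equivalent to $|\cdot|$. Moreover $g'\le(1+C|g-g'|)g$ on $K$ for some constant $C$, and hence $\|v\|_{g'}\le(1+C|g-g'|)\|v\|_g$.
\item[{\bf N3}] If $A$ is positive and $g'A=g$, then $\|Av\|_{g'}\le\|v\|_g$ for all $v$.
\item[{\bf N4}] For compact $X\subset Y$ there is $c>0$ such that $\|\cdot\|_x\ge c|\cdot|$ for all $x\in Y$ within distance $1$ of $X$. So a path $\gamma$ which starts in $X$ and has $\len(\gamma)<c$ stays within distance $\len(\gamma)/c$ of its initial point.
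\end{enumerate}

\begin{lemma}
\label{star}
$0\in E$. If the orbit of $y$ is global, or bounded, then so is the orbit of $\lambda y$ for each $\lambda\in[0,1]$.
\end{lemma}
\begin{proof}
The set $S(0)=\{0\}$ is invariant. Since $\lambda y\le y$, we have $0\le\phi_t(\lambda y)\le\phi_t(y)$ while both exist. Applying a fixed $g\in\Int(K^*)$ gives $|\phi_t(\lambda y)|\le C|\phi_t(y)|$, with $C$ depending only on $g$ and $K$.
\end{proof}

\begin{definition}
A map $f$ from a relatively open subset of $Y$ into $Y$ is {\bf admissible} if it is locally Lipschitz and monotone, $H\circ f=H$, and for each $x$ we have $f(\phi_s(x))=\phi_s(f(x))$ for small $s\ge0$. For $x,y\in Y$, let
\[
\cM(x,y)\equiv\{A\mbox{ positive}\,|\,g_yA=g_x,\ AF(x)=F(y)\}.
\]
\end{definition}

Each $\phi_t$ is admissible on its domain. The sets $\cM(x,y)$ are compact and convex, and $\cM(y,z)\cM(x,y)\subset\cM(x,z)$. If an admissible $f$ is differentiable at $x\in\Int(Y)$, then differentiating its defining properties gives $Df(x)\in\cM(x,f(x))$. The next lemma supplies a substitute for the derivative at every point.

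\begin{lemma}
\label{average}
Let $U$ be a neighbourhood of $z\in Y$. Let $y_k\in Y$ and $\rho_k>0$ satisfy $\rho_k\to0$ and $(y_k-z)/\rho_k\to w$. For large $k$ there are linear operations $f\mapsto\Lambda_kf$, taking Lipschitz maps $U\to\R^n$ to matrices, such that:
\begin{enumerate}
\item[(i)] $\Lambda_k(\mathrm{id})=I$, and $|\Lambda_kf|$ is at most the Lipschitz constant of $f$;
\item[(ii)] $(\Lambda_kf)w-(f(y_k)-f(z))/\rho_k\to0$;
\item[(iii)] if $f$ is admissible near $z$, all limit points of $(\Lambda_kf)$ lie in $\cM(z,f(z))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a closed ball $O\subset\Int(Y)$. For $(\lambda,u)\in[0,1]\times O$ and large $k$, the points
\[
x_k(\lambda,u)=(1-\rho_k^2)\big(z+\lambda(y_k-z)\big)+\rho_k^2u
\]
lie in $\Int(Y)$, and they tend to $z$ uniformly. By the theorems of Rademacher and Fubini, $Df(x_k(\lambda,u))$ exists for almost all $(\lambda,u)$. Let $\Lambda_kf$ be its mean value. Then (i) is clear. Integrating first in $\lambda$ shows that $(1-\rho_k^2)(\Lambda_kf)(y_k-z)$ is the mean over $u$ of
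\[
f(x_k(1,u))-f(x_k(0,u))=f(y_k)-f(z)+O(\rho_k^2).
\]
Division by $\rho_k$ gives (ii). For (iii), the matrices $Df(x)$ being averaged are uniformly bounded and lie in $\cM(x,f(x))$. They are therefore positive, and by continuity $g_{f(z)}Df(x)\to g_z$ and $Df(x)F(z)\to F(f(z))$ as $x\to z$.
\end{proof}

The choice $y_k=z$ is allowed, so $\cM(z,f(z))$ is nonempty for admissible $f$. If $\gamma$ is a segment in the domain of an admissible $f$, then by (ii) and (iii), wherever $(f\circ\gamma)'$ exists it equals $A\gamma'$ for some $A\in\cM(\gamma,f\circ\gamma)$. By {\bf N3},
\begin{equation}
\label{length}
\len(f\circ\gamma)\le\len(\gamma).
\end{equation}

\begin{lemma}
\label{stable}
Each $x\in Y_b$ has a compact convex neighbourhood $U\subset Y_b$ on which the maps $\phi_t$, $t\ge0$, are uniformly bounded and uniformly Lipschitz.
\end{lemma}
\begin{proof}
Let $X$ be the closure of the orbit of $x$, and take $c$ from {\bf N4}. Choose $U$ so small that all segments in it have length less than $c/2$. Suppose some orbit starting in $U$ blows up. The escape time is lower semicontinuous, so it attains a finite minimum $T$ over $U$, at $y$ say. For $t<T$ the segment from $x$ to $y$ lies in the domain of $\phi_t$, so (\ref{length}) and {\bf N4} give $|\phi_t(y)-\phi_t(x)|\le1/2$. This contradicts blow-up.

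Hence all orbits starting in $U$ are global, and the same estimate keeps them within distance $1/2$ of $X$. For the segment $\gamma$ joining $y,y'\in U$ we now get
$c|\phi_t(y)-\phi_t(y')|\le\len(\phi_t\circ\gamma)\le\len(\gamma)\le C|y-y'|$, with $C$ depending only on $U$.
\end{proof}

The following construction is familiar for nonexpansive semigroups; compare \cite{DS,LN}.

\begin{lemma}
\label{limitflow}
There are admissible maps $\psi_t:Y_b\to Y_b$, $t\in\R$, which fix each point of $E$, obey the uniform bounds of Lemma~\ref{stable}, and have the following properties.
\begin{enumerate}
\item[(i)] $\psi_s\circ\psi_t=\psi_{s+t}$ for all $s,t$, and $\phi_s\circ\psi_t=\psi_{s+t}$ for $s\ge0$. In particular $t\mapsto\psi_t(x)$ solves (\ref{eq1}), and $r\equiv\psi_0$ retracts $Y_b$ onto a set $R\supset E$ which is invariant under each $\psi_t$.
\item[(ii)] If $z\in R$, then $z\in\omega(z)$, and $\sigma(\psi_t(z))=\sigma(z)$ for all $t$.
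\item[(iii)] If $r(x)\in E$, then $\phi_t(x)\to r(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{stable} and the Arzel\`a--Ascoli theorem, there are $t_k\to\infty$ such that $\phi_{t_k}$ converges locally uniformly on $Y_b$, to $q$ say, and $\tau_k\equiv t_{k+1}-t_k\to\infty$. For the same reason, along a subsequence of the indices $k$, the limit
\[
\psi_t(x)\equiv\lim_k\phi_{\tau_k+t}(x)
\]
exists locally uniformly on $\R\times Y_b$. Both $q(x)$ and $\psi_t(x)$ lie in the compact invariant set $\omega(x)\subset Y_b$. Passing to the limit shows that $\phi_s\circ\psi_t=\psi_t\circ\phi_s=\psi_{s+t}$ for $s\ge0$, and that $\psi_t$ is admissible, fixes $E$ and obeys the stated bounds.

Next, $r(q(x))=\lim\phi_{\tau_k}(\phi_{t_k}(x))=q(x)$. As $r$ is continuous and commutes with $\phi$, it fixes the closure of the orbit of $q(x)$ pointwise. This closure contains $\omega(x)$, since Lemma~\ref{stable} at $q(x)$ gives $\sup_{t\ge0}|\phi_{t_k+t}(x)-\phi_t(q(x))|\to0$. Hence $r\circ\psi_t=\psi_t$, and
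\[
\psi_s(\psi_t(x))=\lim\psi_{\tau_k+s+t}(x)=\lim\phi_{\tau_k}(\psi_{s+t}(x))=\psi_{s+t}(x).
\]
This proves (i). If $z\in R$, then $\phi_{\tau_k}(z)\to z$. Also $\cM(z,\psi_t(z))$ is nonempty, so $\sigma(\psi_t(z))\le\sigma(z)$ by {\bf N3}; applying $\psi_{-t}$ gives equality. Finally, (iii) follows from $\phi_{\tau_k}(x)\to r(x)$ and Lemma~\ref{stable} at $r(x)$.
\end{proof}

\section{Positive projections}

This section involves only linear algebra and convexity. Its first lemma is an analogue for cones of the link, due to Lyubich, between groups of linear isometries and $1$-complemented Euclidean planes (see \cite{LvG}).

\begin{lemma}
\label{ellipse}
Let $g\in\Int(K^*)$, and let $P$ be a projection with $gP=g$. Suppose that $A=PAP\ne0$, that $gA=0$, and that $e^{sA}P$ is positive for all $s\in\R$. Then $\Sigma_g$ retracts onto an ellipse.
\end{lemma}
\begin{proof}
Each $e^{sA}P$ maps $\Sigma_g$ into itself. On the range $W$ of $P$, these maps form a nontrivial one-parameter group, which is bounded by {\bf N3}. Its closure in $GL(W)$ is a compact, connected, abelian Lie group, hence a torus of positive dimension. This torus contains a nontrivial $2\pi$-periodic one-parameter group $(G_\theta)$, and each $G_\theta P$ maps $\Sigma_g$ into itself.

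Decompose $W=W_0\oplus\cdots\oplus W_m$, with $m\ge1$ and $W_m\neq\{0\}$, so that $G_\theta$ is the identity on $W_0$ and, for $j\ge1$, is multiplication by $e^{ij\theta}$ for a complex structure on $W_j$. Take a nonzero complex linear functional $\chi$ on $W_m$, and extend it by zero on $\ker P$ and on the other $W_j$. Then $\chi(G_\theta Pv)=e^{im\theta}\chi(v)$ for all $v$. The set $\Sigma_g$ is compact and spans $\R^n$. After multiplying $\chi$ by a complex number, we may thus assume that $|\chi|\le1$ on $\Sigma_g$, and $\chi(v_0)=1$ for some $v_0\in\Sigma_g$. The point
\[
\frac1m\sum_{l=0}^{m-1}G_{2\pi l/m}Pv_0\in\Sigma_g
\]
has the form $a+b$ with $a\in W_0$, $b\in W_m$ and $\chi(b)=1$. Its images $a+e^{im\theta}b$ lie in $\Sigma_g$, and hence so does the ellipse $\{a+\zeta b\,|\,|\zeta|\le1\}$. The required retraction is $v\mapsto a+\chi(v)b$.
\end{proof}

\begin{lemma}
\label{rigid}
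Let $g_0\in\Int(K^*)$, and suppose $\Sigma_{g_0}$ does not retract onto an ellipse. There are a neighbourhood $\mathcal G$ of $g_0$ and a constant $C_0$ with the following property. Let $g\in\mathcal G$, and let $P$ be a positive projection with $gP=g$. Let $N(s)$ be positive matrices, defined for $s$ in an open interval about $0$ and differentiable at $0$, with $PN(0)P=P$. Then
\[
|PN'(0)P|\le C_0\,|gN'(0)P|.
\]
\end{lemma}
\begin{proof}
Put $A=PN'(0)P$, so that $gA=gN'(0)P$. For $s$ of either sign,
\[
e^{sA}P=\lim_{m\to\infty}\big(PN(s/m)P\big)^m
\]
is positive. This property survives multiplication of $A$ by a scalar. So if the lemma is false, there are $g_j\to g_0$, positive projections $P_j$ with $g_jP_j=g_j$, and matrices $A_j=P_jA_jP_j$, such that $|A_j|=1$, $g_jA_j\to0$, and every $e^{sA_j}P_j$ is positive. The $P_j$ are bounded by {\bf N2} and {\bf N3}. Any limit point of $(P_j,A_j)$ satisfies the hypotheses of Lemma~\ref{ellipse} with $g=g_0$, a contradiction.
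\end{proof}

\section{Main results}

We show that each of the three conditions implies $R=E$, and then turn to orbits which are not known in advance to be bounded. By Lemma~\ref{star}, each $y\in R$ determines a Lipschitz path
\begin{equation}
\label{path}
\gamma_y(\lambda)\equiv r(\lambda y),\qquad\lambda\in[0,1],
\end{equation}
which runs in $R$ from $0$ to $y$ and satisfies $\gamma_y(\lambda)\le y$.

\begin{lemma}
\label{lemC1}
Under {\bf C1}, $H$ is injective on $R$, and $R=E$.
\end{lemma}
\begin{proof}
If $x<y$ in $R$, then $\psi_{-1}(x)<\psi_{-1}(y)$, and applying $\phi_1$ gives $x\ll y$. Now take any $y,z\in R$, and let $\lambda$ be the largest number in $[0,1]$ with $\gamma_y(\lambda)\le z$. If $\lambda=1$, then $y\le z$. Otherwise maximality excludes $\gamma_y(\lambda)\ll z$, so $z=\gamma_y(\lambda)\le y$. Thus $R$ is totally ordered, and $H$ is injective on it. As $R$ is invariant and $H$ is conserved, every point of $R$ is an equilibrium.
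\end{proof}

In the polyhedral case we look for a linear functional with constant sign on the velocity. This strategy is used for analytic nonexpansive systems in \cite{DuS}, following \cite{JCB}. Here an argument about faces replaces analyticity.

\begin{lemma}
\label{lemC2}
Under {\bf C2}, $R=E$.
\end{lemma}
\begin{proof}
Choose finite sets of generators $k_i$ for $K$ and $p_j$ for $K^*$. There is $\delta>0$ such that every positive $A$ with $|A-I|\le\delta$ satisfies $p_jAk_i\ge\frac12p_jk_i$ for all $i,j$. This follows from positivity when $p_jk_i=0$, and from continuity otherwise. For such $A$ we have $Aa\ge a/2$ for all $a\in K$.

Suppose $z\in R$ and $\sigma(z)>0$, and write $z_t=\phi_t(z)$. Call $(a,b)\in K\times K$ {\em optimal at time $t$} if $a-b=F(z_t)$ and $g_{z_t}(a+b)=\sigma(z)$. Optimal pairs exist because $\sigma(z_t)=\sigma(z)$. They have $a\ne0$, since $g_{z_t}F(z_t)=0$ gives $g_{z_t}a=\sigma(z)/2$. Let $\Phi_t$ and $\Psi_t$ be the smallest faces of $K$ containing, respectively, all first and all second members of pairs optimal at time $t$.

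$F$ is Lipschitz on a compact neighbourhood of the closure of the orbit. By Gronwall's inequality there is $s_0>0$, independent of $t$, such that $\phi_s-\mathrm{id}$ has Lipschitz constant at most $\delta$ near $z_t$ for $0\le s\le s_0$. Lemma~\ref{average} then gives $A\in\cM(z_t,z_{t+s})$ with $|A-I|\le\delta$. If $(a,b)$ is optimal at time $t$, then $(Aa,Ab)$ is optimal at time $t+s$. From $0\le a\le2Aa$ we get $a\in\Phi_{t+s}$, and likewise $b\in\Psi_{t+s}$. So $\Phi_t$ and $\Psi_t$ increase with $t$, and are constant from some time $t_1$ onwards.

Let $g=g_{z_{t_1}}$, and let $\ell$ norm $F(z_{t_1})$ at $z_{t_1}$. Every pair optimal at time $t_1$ satisfies $(g-\ell)a+(g+\ell)b=0$. By {\bf N1}, it follows that $g-\ell$ vanishes on $\Phi_{t_1}$ and $g+\ell$ vanishes on $\Psi_{t_1}$. Taking a pair $(a,b)$ optimal at any time $t\ge t_1$, we obtain
\[
\frac{d}{dt}(g+\ell)z_t=(g+\ell)(a-b)=2ga>0.
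\]
This contradicts $z_{t_1}\in\omega(z_{t_1})$.
\end{proof}

The next lemma is the central step. The idea of extracting a linear projection from a Lipschitz retraction goes back to Lindenstrauss \cite{Lind}; see also \cite{Lins}. Here it is combined with differentiation in time along a recurrent orbit. Note that under {\bf C3}, $\sigma$ is locally Lipschitz by {\bf N2}.

\begin{lemma}
\label{key}
Assume {\bf C3}, and let $e\in E$. There are a neighbourhood $U$ of $e$ and a constant $\kappa\ge 0$ such that, if $z\in R\cap U$, $y_k\in R\backslash\{z\}$ and $y_k\to z$, then
\[
\liminf_{k\to\infty}\frac{\sigma(y_k)-\sigma(z)}{|y_k-z|}\ge-\kappa\,\sigma(z).
\]
\end{lemma}
\begin{proof}
Let $U_0$ be the neighbourhood of $e$ from Lemma~\ref{stable}. The sets $\psi_t(U_0)$ lie in one compact set, on which $F$ and $\nabla H$ are Lipschitz. The $\psi_t$ fix $e$ and are uniformly Lipschitz on $U_0$. We can therefore choose $U$ so that $U_0$ is a neighbourhood of $\psi_t(z)$ for all $z\in U$ and $t\in\R$. We also require $g_z\in\mathcal G$ for $z\in U$, where $\mathcal G$ comes from Lemma~\ref{rigid} with $g_0=g_e$. Below, $C$ denotes various constants which are independent of $z$, $(y_k)$ and time.

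Put $\rho_k=|y_k-z|$ and $z_t=\psi_t(z)$, and let $D$ be the lower limit in the statement. Pass to a subsequence along which it is a limit and $(y_k-z)/\rho_k\to w$. Since $\sigma(z_t)=\sigma(z)$, we have $|F(z_t)|\le C\sigma(z)$, and hence
\begin{equation}
\label{slow}
|g_{z_t}-g_{z_s}|\le C\sigma(z)|t-s|.
\end{equation}

{\bf Step 1: linearisation along the orbit.} Take $\Lambda_k$ from Lemma~\ref{average}, and put $J_k(t)=\Lambda_k\psi_t$ for $t\in[0,1]$. The map $\psi_t-\psi_s=\int_s^tF\circ\psi_u\,du$ has Lipschitz constant at most $C|t-s|$ on $U_0$. So the $J_k$ are uniformly bounded and uniformly Lipschitz in $t$. Along a subsequence they converge uniformly to a Lipschitz curve $J$, with $J(t)\in\cM(z,z_t)$ and
\[
w_k(t)\equiv\frac{\psi_t(y_k)-z_t}{\rho_k}\to J(t)w\qquad\mbox{for each }t.
\]
The derivatives $w_k'(t)=(F(\psi_t(y_k))-F(z_t))/\rho_k$ are uniformly bounded, so they converge weakly in $L^2[0,1]$ to $J'w$.

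Let $\ell$ be any functional norming $F(z_t)$ at $z_t$, so that $\ell F(z_t)=\sigma(z)$. By {\bf N2} and Lemma~\ref{limitflow}(ii),
\[
\ell F(\psi_t(y_k))\le\|F(\psi_t(y_k))\|_{z_t}\le(1+C\rho_k)\,\sigma(y_k).
\]
Therefore
\[
\ell w_k'(t)\le\frac{\sigma(y_k)-\sigma(z)}{\rho_k}+C\sigma(y_k).
\]
The right-hand side depends on neither $t$ nor $\ell$, and tends to $D+C\sigma(z)$. By Mazur's lemma, suitable convex combinations of the tails of $(w_k')$ converge to $J'w$ almost everywhere. Hence we can fix $t_0\in(0,1)$ at which $J$ is differentiable and
\begin{equation}
\label{upper}
\ell J'(t_0)w\le D+C\sigma(z)\quad\mbox{for every $\ell$ norming $F(z_{t_0})$ at $z_{t_0}$.}
\end{equation}

{\bf Step 2: a positive projection.} Apply Lemma~\ref{average} at $z_{t_0}$, with the points $\psi_{t_0}(y_k)$, the same numbers $\rho_k$, and the map $\psi_{-t_0}$. As $y_k$ and $z$ lie in $R$, this map sends $\psi_{t_0}(y_k)$ to $y_k$ and $z_{t_0}$ to $z$. We obtain $Q\in\cM(z_{t_0},z)$ with $QJ(t_0)w=w$.

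The powers of $QJ(t_0)$ lie in the compact convex set $\cM(z,z)$. Their Ces\`aro means therefore converge to a projection $P\in\cM(z,z)$ onto the fixed space of $QJ(t_0)$. In particular $Pw=w$ and $PQJ(t_0)P=P$. Also $|P|\le C$, by {\bf N2} and {\bf N3}.

{\bf Step 3: the estimate.} The matrices $N(s)=QJ(t_0+s)$ are positive for small $s$ of either sign, and
\[
g_zN(s)=g_{z_{t_0}}J(t_0+s)=g_z+(g_{z_{t_0}}-g_{z_{t_0+s}})J(t_0+s).
\]
By (\ref{slow}), $|g_zN'(0)|\le C\sigma(z)$. Since $Pw=w$ and $|w|=1$, Lemma~\ref{rigid} gives
\begin{equation}
\label{small}
|PQJ'(t_0)w|=|PN'(0)Pw|\le C\sigma(z).
\end{equation}
Let $\ell_0$ norm $F(z)$ at $z$, and set $\ell=\ell_0PQ$. As $PQ\in\cM(z_{t_0},z)$, the functional $\ell$ has norm at most $1$ at $z_{t_0}$, and $\ell F(z_{t_0})=\ell_0F(z)=\sigma(z_{t_0})$. So (\ref{upper}) applies to $\ell$. By (\ref{small}), $\ell J'(t_0)w\ge-C\sigma(z)$. Together these give $D\ge-C\sigma(z)$.
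\end{proof}

\begin{lemma}
\label{lemC3}
Under {\bf C3}, $R=E$.
\end{lemma}
\begin{proof}
Suppose $y\in R$ and $\sigma(y)>0$. Let $L$ be a Lipschitz constant for the path (\ref{path}), and put $G=\sigma\circ\gamma_y$. Then $G$ is Lipschitz, with $G(0)=0<G(1)$. Let $\lambda_0$ be its largest zero, and apply Lemma~\ref{key} at $e=\gamma_y(\lambda_0)\in E$. Choose $\lambda_1>\lambda_0$ so that $\gamma_y([\lambda_0,\lambda_1])\subset U$.

If $\lambda\in(\lambda_0,\lambda_1)$ and $G'(\lambda)$ exists and is positive, we may take $z=\gamma_y(\lambda)$ and $y_k=\gamma_y(\lambda-1/k)$ in that lemma. Since $|y_k-z|\le L/k$, this gives $G'(\lambda)\le\kappa LG(\lambda)$. So $G'\le\kappa LG$ almost everywhere on $[\lambda_0,\lambda_1]$. By Gronwall's inequality $G(\lambda_1)=0$, contradicting the choice of $\lambda_0$.
\end{proof}

The last lemma adapts the connectedness argument of \cite[Theorem~10]{M95}. We run it along a ray from the origin, instead of within a level set. The other orbits on the level set then need not be global.

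\begin{lemma}
\label{global}
Suppose that $R=E$ and that $X=\{e\in E\,|\,H(e)\le h\}$ is bounded. If $y\in S(h)$ has a global orbit, then $y\in Y_b$.
\end{lemma}
\begin{proof}
$X$ is a compact subset of the relatively open set $Y_b$. Choose $\epsilon\in(0,1)$ such that all points of $Y$ within distance $2\epsilon$ of $X$ lie in $Y_b$. Let $X_\epsilon$ consist of the points of $Y$ at distance at most $\epsilon$ from $X$, and take $c$ from {\bf N4} for $X_\epsilon$. Divide the segment from $0$ to $y$ into pieces of length less than $c\epsilon$, by points $0=y_0,y_1,\ldots,y_m=y$. By Lemma~\ref{star}, this segment lies in the domain of every $\phi_t$.

Certainly $y_0\in Y_b$. If $y_i\in Y_b$, then $\phi_t(y_i)\to r(y_i)\in X$ by Lemma~\ref{limitflow}(iii), so $\phi_t(y_i)\in X_\epsilon$ for some $t$. By (\ref{length}) and {\bf N4}, $|\phi_t(y_{i+1})-\phi_t(y_i)|\le\epsilon$. Hence $\phi_t(y_{i+1})\in Y_b$, and so $y_{i+1}\in Y_b$. By induction, $y\in Y_b$.
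\end{proof}

{\em Proof of Theorem~\ref{mainthm}}. Lemmas~\ref{lemC1}, \ref{lemC2} and \ref{lemC3} give $R=E$ in each case. Part~1 then follows from Lemmas~\ref{star}, \ref{stable} and \ref{limitflow}.

By part~1, $H(E)=H(Y_b)$. This is an interval containing $0$, and orbits on all other level sets are unbounded. If $Y$ is a cone, $x\in Y_b$ and $y\in Y\backslash\{0\}$, then $x+\epsilon y\in Y_b$ for small $\epsilon>0$, so the interval has no largest element. Lemma~\ref{global} and part~1 complete the proof of part~2.

The first claim of part~3 is contained in Lemma~\ref{lemC1}. Now suppose only that $H$ is injective on $E$, and let $e,e'\in E$ with $H(e')\le H(e)$. Choose $\lambda\in[0,1]$ with $H(\lambda e)=H(e')$. Then $e'=r(\lambda e)\le e$. Thus $E$ is totally ordered, and $\{e'\in E\,|\,H(e')\le H(e)\}$ lies in the bounded set $K\cap(e-K)$. By part~2, every global orbit on $S(H(e))$ converges, necessarily to $e$. $\square$

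\section{Two examples}
\label{secexample}\label{secex}

{\bf Blow-up on a level set containing an equilibrium.} Let $Y=K=\R^3_{\ge0}$ and $p(x_1)=x_1/(1+x_1)$, and consider
\begin{equation}
\label{blow}
\dot x_1=(1+x_1)^2\big(x_3-p(x_1)\big),\qquad \dot x_2=p(x_1)-x_2,\qquad \dot x_3=x_2-x_3.
\end{equation}

\begin{theorem}
System (\ref{blow}) is strongly monotone on $Y$, with increasing first integral $H(x)=p(x_1)+x_2+x_3$. The level set $S(29/10)$ contains both an equilibrium and an orbit which blows up.
\end{theorem}
\begin{proof}
The change of variables $u=(p(x_1),x_2,x_3)$ maps $Y$ onto $[0,1)\times\R^2_{\ge0}$, and preserves $\le$ and $\ll$ in both directions. It transforms (\ref{blow}) into
\[
\dot u_1=u_3-u_1,\qquad\dot u_2=u_1-u_2,\qquad\dot u_3=u_2-u_3.
\]
This linear system conserves $u_1+u_2+u_3$. It is cooperative and irreducible, so its fundamental matrix has strictly positive entries for $t>0$. As $p'>0$, the first statement follows.

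The equilibrium $x=(29,29/30,29/30)$ lies on $S(29/10)$. The solution of the linear system starting at $(0,0,29/10)$ has
\[
u_1(t)=\frac{29}{30}\left(1+2e^{-3t/2}\cos\Big(\frac{\sqrt3}{2}t-\frac{2\pi}{3}\Big)\right).
\]
At $t=4\pi/(3\sqrt3)$ the cosine equals $1$, and $e^{-3t/2}>e^{-4}>1/58$, so $u_1>1$. As $t$ increases to the first time at which $u_1=1$, the coordinate $x_1=u_1/(1-u_1)$ tends to infinity.
\end{proof}

So the question recorded in \cite{BAadd,BM} has a negative answer as posed. By part~3 of Theorem~\ref{mainthm}, blow-up is the only way in which attraction can fail.

{\bf Nonexpansive equations.} A {\bf $1$-complemented Euclidean plane} in a normed space is a two-dimensional subspace whose unit ball is an ellipse, and which is the range of a linear projection of norm one.

\begin{theorem}
\label{nonexp}
Suppose $(\R^m,\|\cdot\|)$ has no $1$-complemented Euclidean plane. Let $X\subset\R^m$ be closed and convex with nonempty interior, and let a locally Lipschitz field $f$ generate a semiflow of $\|\cdot\|$-nonexpansive maps on $X$. If one orbit is bounded, then every orbit converges to an equilibrium.
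\end{theorem}
\begin{proof}
Let $x(t)$ be a bounded solution. For large $\rho$, the set of $y\in X$ with $\limsup_{t\to\infty}\|y-x(t)\|\le\rho$ is nonempty, compact, convex and forward invariant. By the usual consequence of Brouwer's theorem it contains an equilibrium, which we take to be $0$. Define
\[
K=\{(\tau,x)\,|\,\|x\|\le\tau\},\quad Y=K\cap(\R\times X),\quad F(\tau,x)=(0,f(x)),\quad H(\tau,x)=\tau.
\]
Nonexpansiveness implies that $Y$ is invariant, that all orbits are bounded, and that the semiflow is monotone. Each $\Sigma(e)$ is a copy of the unit ball $B$.

Suppose an affine map retracts $B$ onto an ellipse $D$. Its linear part is a projection onto a plane, and maps $B=\frac12(B-B)$ onto the ellipse $\frac12(D-D)\subset B$. This projection has norm one, and the unit ball of its range is that ellipse, contrary to hypothesis. So {\bf C3} holds, and Theorem~\ref{mainthm} applies.
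\end{proof}

For instance, consider $\|x\|=\max\{(x_1^4+x_2^4)^{1/4},|x_3|\}$ on $\R^3$. Each central plane section of the unit ball either has a segment in its boundary or is linearly equivalent to the unit ball of the planar $4$-norm. So Theorem~\ref{nonexp} applies, although the norm is not polyhedral, strictly convex or planar.

\section{Concluding remarks}

Conditions {\bf C2} and {\bf C3} allow further first integrals, as are common in chemical models. Only one integral has to be increasing. The equilibria on a level set may then form a continuum, and every bounded orbit still converges to a single point.

Three questions are not resolved here. First, the Lipschitz continuity of $\nabla H$ is used only in Lemmas~\ref{key} and \ref{lemC3}, and we do not know whether it can be dropped from {\bf C3}. Second, the periodic orbits in Corollary~\ref{classify} live on a three-dimensional state space. If $n>3$ and $Y$ is required to have interior in $\R^n$, we have shown that {\bf C3} is sufficient, but not that it is necessary. Third, the proof of Lemma~\ref{key} differentiates in time. It therefore does not remove strict convexity from the theorem of \cite{LvG} for iterates of a single map.

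\begin{thebibliography}{99}

\bibitem{BA} {\sc M. Banaji and D. Angeli}, {\em Convergence in strongly monotone systems with an increasing first integral}, SIAM J. Math. Anal., 42 (2010), pp.~334--353.

\bibitem{BAadd} {\sc M. Banaji and D. Angeli}, {\em Addendum to ``Convergence in strongly monotone systems with an increasing first integral''}, SIAM J. Math. Anal., 44 (2012).

\bibitem{BM} {\sc M. Banaji and J. Mierczy\'nski}, {\em Global convergence in systems of differential equations arising from chemical reaction networks}, J. Differential Equations, 254 (2013), pp.~1359--1374.

\bibitem{CT} {\sc M. G. Crandall and L. Tartar}, {\em Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc., 78 (1980), pp.~385--390.

\bibitem{DS} {\sc C. M. Dafermos and M. Slemrod}, {\em Asymptotic behavior of nonlinear contraction semigroups}, J. Funct. Anal., 13 (1973), pp.~97--106.

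\bibitem{DAJS} {\sc A. Duvall, M. A. Al-Radhawi, D. D. Jatkar and E. D. Sontag}, {\em Interplay between contractivity and monotonicity for reaction networks}, arXiv:2404.18734.

\bibitem{DuS} {\sc A. Duvall and E. D. Sontag}, {\em A remark on omega limit sets for non-expansive dynamics}, arXiv:2404.02352.

\bibitem{HS} {\sc M. W. Hirsch and H. L. Smith}, {\em Monotone dynamical systems}, in Handbook of Differential Equations: Ordinary Differential Equations, Vol.~II, Elsevier, 2005, pp.~239--357.

\bibitem{JCB} {\sc S. Jafarpour, P. Cisneros-Velarde and F. Bullo}, {\em Weak and semi-contraction for network systems and diffusively-coupled oscillators}, arXiv:2005.09774.

\bibitem{Jiang} {\sc J.-F. Jiang}, {\em Periodic monotone systems with an invariant function}, SIAM J. Math. Anal., 27 (1996), pp.~1738--1744.

\bibitem{LvG} {\sc B. Lemmens and O. van Gaans}, {\em Dynamics of non-expansive maps on strictly convex Banach spaces}, Israel J. Math., 171 (2009), pp.~425--442.

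\bibitem{LN} {\sc B. Lemmens and R. Nussbaum}, {\em Nonlinear Perron--Frobenius Theory}, Cambridge University Press, 2012.

\bibitem{Lind} {\sc J. Lindenstrauss}, {\em On nonlinear projections in Banach spaces}, Michigan Math. J., 11 (1964), pp.~263--287.

\bibitem{Lins} {\sc B. Lins}, {\em Real analytic nonexpansive maps on polyhedral normed spaces}, arXiv:2407.16671.

\bibitem{M87} {\sc J. Mierczy\'nski}, {\em Strictly cooperative systems with a first integral}, SIAM J. Math. Anal., 18 (1987), pp.~642--646.

\bibitem{M91} {\sc J. Mierczy\'nski}, {\em A class of strongly cooperative systems without compactness}, Colloq. Math., 62 (1991), pp.~43--47.

\bibitem{M95} {\sc J. Mierczy\'nski}, {\em Cooperative irreducible systems of ordinary differential equations with first integral}, in Proceedings of the Second Marrakesh International Conference on Differential Equations, 1995; arXiv:1208.4697.

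\bibitem{OHM} {\sc T. Ogiwara, D. Hilhorst and H. Matano}, {\em Convergence and structure theorems for order-preserving dynamical systems with mass conservation}, Discrete Contin. Dyn. Syst., 40 (2020), pp.~3883--3907.

\bibitem{Rock} {\sc R. T. Rockafellar}, {\em Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
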